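# The optimal rate of approximation by polytopes with a given number of k-faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how well the Euclidean ball in $\mathbb R^n$ can be approximated in volume by a polytope with at most $N$ faces of dimension $k$. For all $n$, $k$ and $N$, the optimal relative error is of order
$$\min\Big\{1,\ \frac{(k+1)\sqrt{n-k}}{n}\cdot\frac1{N^{2/(n-1)}-1}\Big\}.$$
The same coefficient governs every smooth, positively curved convex body. This settles the dependence on the dimension in Gruber's $k$-face problem for the symmetric difference metric. The main tool is a new inequality for the distance to the $k$-skeleton of an arbitrary polytope.

## 1. Introduction

Leroux, Rademacher, Schütt and Werner [LRSW] study the sizes of the facets of random polytopes approximating the ball. Behind such work lies a basic question: how many faces does a good approximation need? The classical theory counts vertices or facets. Gruber [G, p. 216] asked for a theory that counts faces of any given dimension $k$; see [HSW].

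Let $B$ be the unit ball of $\mathbb R^n$, $n\ge2$, and put $d=n-1$. Write $|\cdot|$ for volume and for the Euclidean norm, and $f_k(P)$ for the number of $k$-faces of an $n$-polytope $P$. For $0\le k\le n-1$ and $N\ge\binom{n+1}{k+1}$, set
$$\delta_k(K,N)=\inf\{|K\triangle P|: f_k(P)\le N\},\qquad \varepsilon_{n,k}(N)=\delta_k(B,N)/|B|.$$
The letters $c,C,C_0,\dots$ denote positive absolute constants, and $\asymp$ means equality up to such constants.

### Previous results

In fixed dimension, $\varepsilon_{n,k}(N)$ has order $N^{-2/d}$. The following was known about the coefficient of $N^{-2/d}$ for large $N$.

* **All $k$.** It is at least $c/n$ (Böröczky [B]).
* **Facets.** It has order $1$ (Ludwig, Schütt and Werner [LSW]; Kur [K]).
* **Vertices.** It has order $n^{-1/2}$ (Gorodzha, Hoehner and Kur [GHK], who also treat small $N$).
* **Intermediate faces.** Hoehner, Schütt and Werner [HSW] used Hinman's face-number inequalities to transfer the facet lower bound $c$ to $k\ge\lceil n/2\rceil-1$. The same inequalities transfer the vertex lower bound $cn^{-1/2}$ to $k\le n/2$.

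To my knowledge, the true order had not been determined for $1\le k\le n-2$.

### New results

Define
$$A_{n,k}=\frac{(k+1)\sqrt{n-k}}{n}.$$

**Theorem 1.** For all $n\ge2$, $0\le k\le n-1$ and $N\ge\binom{n+1}{k+1}$,
$$\varepsilon_{n,k}(N)\asymp\min\Big\{1,\frac{A_{n,k}}{N^{2/d}-1}\Big\}.$$
If instead $N\ge2^{n+1}$ bounds the total number of faces, the optimal relative error has order $\min\{1,\sqrt n\,N^{-2/d}\}$.

The coefficient does not interpolate between its two known endpoint values. It starts at $n^{-1/2}$, passes $1$ at $k\approx\sqrt n$, has order $\sqrt n$ in the middle dimensions, and returns to $1$ at $k=n-1$. At a fixed small error, the least possible number of $k$-faces is $\exp(\Theta((k+1)\sqrt n))$ for $k\le\sqrt n$. It is $n^{n/4}e^{O(n)}$ for $k=\lfloor n/2\rfloor$, and $e^{\Theta(n)}$ for facets.

For a smooth body with Gauss curvature $H$, let $\operatorname{as}(K)=\int_{\partial K}H^{1/(n+1)}$ be its affine surface area.

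**Theorem 2.** Let $K\subset\mathbb R^n$ be a convex body with $C^2$ boundary and $H>0$. For every $k$ and all $N\ge N_0(K)$,
$$\delta_k(K,N)\asymp A_{n,k}\operatorname{as}(K)^{\frac{n+1}{n-1}}N^{-\frac2{n-1}}.$$

Define $\varepsilon^{\rm in}_{n,k}$ and $\varepsilon^{\rm out}_{n,k}$ by also requiring $P\subset B$ and $P\supset B$, respectively.

**Theorem 3.** For all $k$ and all $N\ge(C_0n)^{d/2}$,
$$c(n-k)\le N^{2/d}\varepsilon^{\rm in}_{n,k}(N)\le C(n-k)\log\frac{en}{n-k},$$
$$c(k+1)\le N^{2/d}\varepsilon^{\rm out}_{n,k}(N)\le C(k+1)\log\log\frac{16n}{k+1}.$$

These lower bounds were proved in [HSW] for $k\le n/2$ and for $k\ge\lceil n/2\rceil-1$, respectively. I do not determine whether the logarithms in Theorem 3 are needed, or whether $N^{2/d}\delta_k(K,N)$ converges for intermediate $k$.

For a polytope $G$, let $z_G$ be its point nearest to the origin. We will repeatedly use
$$\langle z_G,y-z_G\rangle\ge0,\qquad |y-z_G|^2\le|y|^2-|z_G|^2\qquad(y\in G).\tag{1}$$
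The factor $k+1$ in the lower bounds comes from the next inequality.

**Theorem 4 (skeleton inequality).** Let $X$ be uniform on an $m$-dimensional polytope $M$ in a Euclidean space, and let $0\le k\le m$. Then $M$ has a $k$-face $G$ with
$$|z_G|^2-|z_M|^2\le C\,\frac{m+1}{k+1}\,\mathbb E\big(|X|^2-|z_M|^2\big).$$

In particular, some $k$-face lies within distance $C\big(\frac{m+1}{k+1}\operatorname{tr}\operatorname{Cov}X\big)^{1/2}$ of the centroid. The regular simplex shows that this is sharp for $k\le m/2$.

### Tools and credit

We use two quoted results, besides standard facts from convexity and probability.

* **[CW]** If $X$ is uniform on a convex body and $p\not\equiv0$ is a polynomial of degree at most 2, then $\mathbb P(|p(X)|\le t\,\mathbb E|p(X)|)\le C\sqrt t$.
* **[GHK, Theorem 1]** There is an absolute $n_0$ such that, for $n\ge n_0$ and $0<\varepsilon<1$, some polytope with at most $\exp(C\sqrt n/\varepsilon)$ vertices satisfies $|P\triangle B|\le\varepsilon|B|$. We need this only for the upper bound when $N\le C^n$.

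Section 2 combines mixed subdivisions [HS] with a Gaussian projection step inspired by partial colouring [Ro]. The nearest-point flags of Section 3 go back to Rogers [R]. The passage from a facetwise estimate to a cap covering in Section 4 follows the strategy used for vertices in [GHK]. The small fluctuation of the Delaunay error in Lemma 8 is also the mechanism behind their upper bound.

## 2. The skeleton inequality

For $x\in M$ put
$$D_x=\{v:x\pm v\in M\},\qquad \omega(x)=\mathbb E\,h_{D_x}(\Gamma),$$
where $h$ is the support function and $\Gamma$ is a standard Gaussian vector. Since $D_{px+(1-p)x'}\supset pD_x+(1-p)D_{x'}$, the function $\omega$ is concave.

The *carrier* of $x$ is the face containing $x$ in its relative interior. Let $\dim(x)$ be its dimension and $L(x)$ its direction space.

**Lemma 5.** For every $\theta$, we have $\mathbb E\,h_{D_X}(\theta)\le\sqrt{m\operatorname{Var}\langle\theta,X\rangle}$. Consequently, $\mathbb E\,\omega(X)\le\sqrt{m\operatorname{tr}\operatorname{Cov}X}$.

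*Proof.* Identify the affine hull of $M$ with $\mathbb R^m$. For a face $G$, let $L(G)$ be its direction space and $\mathcal N(G)\subset L(G)^\perp$ its outer normal cone. By continuity, we may assume that $\theta$ lies in no proper subspace of the form $L(G)^\perp+L(G')^\perp$. Call a pair of faces $(G,G')$ *good* if $\theta\in\mathcal N(G)-\mathcal N(G')$. Every good pair satisfies $L(G)\cap L(G')=\{0\}$.

For $p\in(0,1)$, $q=1-p$ and $x\in M$, consider the linear program
$$\max\{\langle\theta,y-y'\rangle: y,y'\in M,\ py+qy'=x\}.$$
A feasible pair with carriers $G,G'$ is optimal if and only if some $\xi$ satisfies $\theta-p\xi\in\mathcal N(G)$ and $-\theta-q\xi\in\mathcal N(G')$. Eliminating $\xi$ shows that this means exactly that $(G,G')$ is good. This condition does not depend on $p$.

The optimum is unique. Indeed, given two optima, let $G,G'$ be the carriers of their midpoint. Their difference $(u,u')\in L(G)\times L(G')$ satisfies $pu+qu'=0$, so it vanishes.

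Thus, for every $p$, the sets $p\operatorname{relint}G+q\operatorname{relint}G'$ with $(G,G')$ good partition $M$. The full-dimensional ones have $\dim G+\dim G'=m$.

For $p=1/2$, write the optimum as $(x+w(x),x-w(x))$, and let $i(x)=\dim(x+w(x))$. Then $\langle\theta,w(x)\rangle=h_{D_x}(\theta)$. Compare this partition with the one for $p=(1+t)/2$, where $|t|<1$. It follows that $x\mapsto x+tw(x)$ is a piecewise affine bijection of $M$, with Jacobian almost everywhere equal to
$$J_t=(1+t)^i(1-t)^{m-i}=1+\zeta t+\tfrac12(\zeta^2-m)t^2+\cdots,\qquad \zeta=2i-m.$$
Hence $\mathbb EJ_t=1$ and $\mathbb E[J_t(X+tw)]=\mathbb EX$. Comparing coefficients gives $\mathbb E\zeta=0$, $\mathbb E\zeta^2=m$ and
$$\mathbb E\langle\theta,w\rangle=-\operatorname{Cov}(\zeta,\langle\theta,X\rangle).$$
Cauchy–Schwarz proves the first claim. Averaging over $\theta=\Gamma$ proves the second. ∎

**Lemma 6.** If $p=\dim(x)\ge1$, there is $v\in D_x$ with
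$$|v|^2\le8\omega(x)^2/p,\qquad \dim(x\pm v)\le p,\qquad \dim(x+v)+\dim(x-v)\le3p/2.$$

*Proof.* The set $D_x$ is a full-dimensional polytope in $L(x)$, and $L(x\pm v)\subset L(x)$ for $v\in D_x$. The carrier of $v$ in $D_x$ has direction space $L(x+v)\cap L(x-v)$. Writing $e(v)$ for its dimension, we get
$$\dim(x+v)+\dim(x-v)\le p+e(v).$$

Let $\Pi$ be the nearest-point map from $L(x)$ onto $D_x$. It is Lipschitz and piecewise affine, with divergence $e(\Pi(\cdot))$ almost everywhere. Take $\Gamma$ standard Gaussian in $L(x)$, and set $s=4\omega(x)/p$ and $v=\Pi(s\Gamma)$. Gaussian integration by parts gives
$$s\,\mathbb Ee(v)=\mathbb E\langle\Gamma,v\rangle\le\omega(x).$$
Since $0\in D_x$, we also have $|v|^2\le s\langle\Gamma,v\rangle$. Thus $\mathbb Ee(v)\le p/4$ and $\mathbb E|v|^2\le4\omega(x)^2/p$. For some outcome, both quantities are at most twice these bounds. ∎

*Proof of Theorem 4.* Assume $m\ge1$ and put $V=\mathbb E(|X|^2-|z_M|^2)$. By (1), $\operatorname{tr}\operatorname{Cov}X\le V$. Lemma 5 therefore gives a point $x_0\in M$ with
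$$|x_0|^2-|z_M|^2\le2V,\qquad \omega(x_0)^2\le4mV.$$
Run the random walk $x_{s+1}=x_s\pm v(x_s)$, with $v$ from Lemma 6 and independent fair signs. Stop at the first time $S$ when $\dim(x_S)\le k$ or $\omega(x_S)>2\omega(x_0)$.

The dimension never increases. At each step, with probability at least $1/2$, it falls to at most $3/4$ of its value. So the expected number of steps taken from dimensions in $[(4/3)^l(k+1),(4/3)^{l+1}(k+1))$ is at most 2. In particular $S$ is almost surely finite, and
$$\mathbb E|x_S|^2-|x_0|^2=\mathbb E\sum_{s<S}|v(x_s)|^2\le32\omega(x_0)^2\sum_{l\ge0}\frac{2(3/4)^l}{k+1}\le\frac{1024\,mV}{k+1}.$$

By concavity, $\omega(x_s)$ is a nonnegative supermartingale. Hence $\dim(x_S)\le k$ with probability at least $1/2$. Since $|x_S|^2-|z_M|^2\ge0$, some outcome $y$ with $\dim(y)\le k$ satisfies
$$|y|^2-|z_M|^2\le4V+\frac{2048\,mV}{k+1}.$$
Take any $k$-face containing $y$. ∎

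## 3. An estimate on one facet

Let $F\subset\mathbb R^n$ be a $d$-polytope, let $X$ be uniform on $F$, and put $e_F=n\,\mathbb E\big||X|^2-\tau\big|$. We treat three cases together:

* **free:** $\tau\in\mathbb R$ is arbitrary and $A=A_{n,k}$;
* **in:** $\tau=1$, $F\subset B$ and $A=n-k$;
* **out:** $\tau=1$, $F\cap\operatorname{int}B=\emptyset$ and $A=k+1$.

**Proposition 7.** One can couple $X$ with a point $z\in F$ and a $k$-face $G$ of $F$ so that $\langle z,z_G-z\rangle\ge0$ and
$$\mathbb E\Big(|X-z|^2+\big||X|^2-|z|^2\big|\Big)\le C\min\{A,A^{-1}\}\,e_F,\tag{2}$$
$$\mathbb E\big(|z_G|^2-|z|^2\big)\le Ce_F/A.\tag{3}$$

*Proof.* Put $m=\max\{k,\lfloor n/2\rfloor\}$ and $j=n-m$. Then $m\ge n/3$ and $(n-k)/2\le j\le n-k$.

Every face $E$ is tiled by the pyramids with apex $z_E$ over those facets of $E$ that do not contain $z_E$. Iterating, we tile $F$ by sets
$$\operatorname{conv}(z_{F_d},\dots,z_{F_m},F_{m-1}),\qquad F=F_d\supset\dots\supset F_{m-1},\quad\dim F_i=i.$$
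Choose a tile with probability proportional to its volume. A uniform point of that tile is $\sum_{i\ge m}\lambda_iz_{F_i}+TY$. Here $Y$ is uniform on $F_{m-1}$, and $(\lambda_d,\dots,\lambda_m,T)$ is an independent Dirichlet$(1,\dots,1,m)$ vector. Thus
$$X=Z+T(Y-Z),$$
where $Z$ is a convex combination of the $z_{F_i}$, and $T\sim\mathrm{Beta}(m,j)$ is independent of $Z$, $Y$ and the tile.

Set $z=z_{F_m}$ and $\Delta=|Y|^2-|Z|^2$. We have $|Z|\le|z|\le|Y|$. By (1), $\langle z_{F_i},Y\rangle\ge|z_{F_i}|^2$, so Jensen's inequality gives $b:=\langle Z,Y-Z\rangle\ge0$. With $a=|Y-Z|^2$,
$$|X|^2=|Z|^2+2bT+aT^2,\qquad \Delta=a+2b.\tag{4}$$
Both $|X|^2$ and $|z|^2$ lie in $[|Z|^2,|Y|^2]$. Also $|X-Y|^2\le\Delta$, and $|Y-z|^2\le\Delta$ by (1). So the left side of (2) is at most $5\,\mathbb E\Delta$.

Let $G\subset F_m$ be the face supplied by Theorem 4 for $M=F_m$. Then $\langle z,z_G-z\rangle\ge0$ by (1). Let $U$ be independent and uniform on $[0,1]$. Given $F_m$, the point $z+U^{1/m}(Y-z)$ is uniform on $F_m$, and its norm is at most $|Y|$. Therefore
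$$\mathbb E(|z_G|^2-|z|^2)\le\frac{Cn}{k+1}\,\mathbb E\Delta.\tag{5}$$
It remains to bound $\mathbb E\Delta$.

*Free case.* Since $\mathbb ET\ge1/3$, we have $\mathbb P(T\ge1/6)\ge1/5$. The law of $T$ is log-concave with variance $mj/(n^2(n+1))$, so its density is at most $Cn/\sqrt j$. On $[1/6,1]$, the quadratic in (4) has derivative at least $\Delta/3$. Given $Y$ and $Z$, it therefore differs from $\tau$ by at least $c\Delta\sqrt j/n$ with probability at least $1/10$. Hence
$$\mathbb E\Delta\le Ce_F/\sqrt{n-k}.$$
Now (5) gives (3). Since $(k+1)(n-k)\ge n$, we have $(n-k)^{-1/2}\le\min\{A,A^{-1}\}$, which gives (2).

*Case out.* Here $|X|^2-1\ge|X|^2-|Z|^2\ge T^2\Delta$. Thus $\mathbb E\Delta\le9e_F/n$, which gives (2) and, by (5), also (3).

*Case in.* Here $1-|X|^2\ge|Y|^2-|X|^2\ge(1-T)\Delta$, so $\mathbb E\Delta\le e_F/j$. This gives (2). For (3), use $|z_G|^2-|z|^2\le1-|Z|^2\le(1-|X|^2)+\Delta$. ∎

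## 4. Lower bounds for the ball

Let $f_k(P)\le N$ and $\varepsilon=|P\triangle B|/|B|$. Take $A$ from the appropriate case of Section 3, with $\tau=1$. We show that
$$\varepsilon\ge c\min\{1,A/(N^{2/d}-1)\}.\tag{6}$$
We may assume that $\varepsilon$ is below a small absolute constant. Then $0\in\operatorname{int}P$.

Let $\rho$ be the radial function of $P$, and let $\varsigma$ be the uniform probability measure on the sphere. Transfer $\rho^n\,d\varsigma$ radially to a measure $\mu$ on $\partial P$. This is the cone-volume measure divided by $|B|$. It is uniform on each facet and has total mass at least $1-\varepsilon$.

We have $|1-s^{-n/2}|\ge c\min\{1,n|s-1|\}$ for $s>0$. Applying [CW] on each facet gives
$$\varepsilon=\int|\rho^n-1|\,d\varsigma=\int_{\partial P}\big|1-|x|^{-n}\big|\,d\mu\ge c\sum_F\mu(F)\min\{1,e_F\}.$$
So, for a suitable $C_1$, the facets with $e_F>C_1\varepsilon$ have total mass at most $1/10$.

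On any other facet, apply Proposition 7 and Markov's inequality. With probability at least $9/10$,
$$|z|^2\ge\tfrac12,\qquad |X-z|^2\le C\varepsilon\min\{A,A^{-1}\},\qquad |z_G|^2-|z|^2\le C\varepsilon/A.$$
Let $\alpha$ be the angle between $X$ and $z$, and $\alpha'$ the angle between $z$ and $z_G$. Both are acute, with $\sin\alpha\le|X-z|/|z|$ and $\cos\alpha'\ge|z|/|z_G|$. Thus
$$\tan^2\alpha\le C\varepsilon\min\{A,A^{-1}\},\qquad \tan^2\alpha'\le C\varepsilon/A.$$
In particular $\tan\alpha\tan\alpha'\le C\varepsilon\le1/2$. The addition formula gives $\alpha+\alpha'\le\varphi$, where $\varphi<\pi/2$ is defined by $\tan^2\varphi=C_2\varepsilon/A$.

Let $\Omega$ be the union of the caps of angular radius $\varphi$ about the directions of the points $z_G$, where $G$ ranges over the $k$-faces of $P$. We have shown that $\int_\Omega\rho^n\,d\varsigma\ge\frac9{10}(\frac9{10}-\varepsilon)$. Subtracting at most $\varepsilon$ gives $\varsigma(\Omega)\ge1/2$. Each cap has measure at most $\frac12\sin^d\varphi$. Therefore $N\sin^d\varphi\ge1$, that is,
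$$N^{2/d}-1\ge\cot^2\varphi=\frac{A}{C_2\varepsilon}.$$
This proves (6), and with it the lower bounds in Theorems 1 and 3. For the total number of faces, take $k=\lfloor n/2\rfloor$. ∎

## 5. Piecewise affine approximations of $|x|^2$

Our polytopes will be sublevel sets of sums of Delaunay or Voronoi functions, each acting on its own block of coordinates.

For a locally finite set $S\subset\mathbb R^D$ with convex hull $\mathbb R^D$, define
$$g_S^{\rm Del}(x)=\min\Big\{\sum_{v\in S}\lambda_v|v-x|^2\Big\},\qquad g_S^{\rm Vor}(x)=-\operatorname{dist}(x,S)^2.$$
The minimum is over convex combinations with $\sum\lambda_vv=x$. In both cases $|x|^2+g_S(x)$ is convex and piecewise affine. Its cells are the Delaunay cells or the Voronoi cells, respectively. On a Delaunay cell with circumcentre $o$ and circumradius $r$, we have $g_S^{\rm Del}(x)=r^2-|x-o|^2$.

Let $\kappa_D$ be the volume of the unit $D$-ball, so that $\kappa_D^{-2/D}\asymp D$. Define $\rho_D$ by $\kappa_D\rho_D^D=D+1$, and put
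$$(a,\sigma_D)=\Big(\tfrac{D-1}{D+1}\rho_D^2,\ D^{-1/2}\Big)\ \text{ for type Del},\qquad (a,\sigma_D)=\big(-\kappa_D^{-2/D},\ 1\big)\ \text{ for type Vor}.$$

**Lemma 8.** Let $\eta$ be a Poisson process of intensity 1 in $\mathbb R^D$, $D\ge2$. There is an absolute $\beta>0$ such that, for both types,
$$\|g_\eta(0)-a\|_4\le C\sigma_D,\qquad \mathbb Ee^{-\beta(g_\eta(0)-a)}\le C.$$

*Proof.* We use the elementary bound
$$|W^{2/D}-1|\le\tfrac2D|\log W|(1+W).\tag{7}$$
For type Vor, $g_\eta(0)=aW^{2/D}$ with $W$ standard exponential. The claims follow from (7) and $W^{2/D}-1\le2W/D$.

For type Del, write the vertices of the Delaunay simplex containing $0$ as $v_i=r(u_i-y)$, where $u_0,\dots,u_D$ are unit vectors. Let $[u]$ be their convex hull. By the Mecke formula and Miles's spherical Blaschke–Petkantschin formula [SW, Theorem 7.3.1], $(r,u,y)$ has density proportional to
$$e^{-\kappa_Dr^D}r^{D^2+D-1}\,|[u]|\,\mathbf 1\{y\in[u]\}.$$
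Write $y=\sum\lambda_iu_i$ in barycentric coordinates. Then $r$, $u$ and $\lambda$ are independent. Moreover $\kappa_Dr^D\sim\mathrm{Gamma}(D+1)$, the vector $\lambda$ is uniform on the simplex, and $u$ has density proportional to $|[u]|^2$. We have $g_\eta(0)=r^2(1-|y|^2)$.

Applying (7) to $W=\kappa_Dr^D/(D+1)$ gives $\|r^2-\rho_D^2\|_4\le CD^{-1/2}$. For the first claim it thus suffices to show
$$\big\||y|^2-\tfrac2{D+1}\big\|_4\le CD^{-3/2}.$$
Write $|y|^2=|\lambda|^2+\Xi$, where $\Xi=\sum_{i\ne j}\lambda_i\lambda_jt_{ij}$ and $t_{ij}=\langle u_i,u_j\rangle$.

*Diagonal term.* Represent $\lambda_i=E_i/E$, with independent standard exponentials $E_i$ and $E=\sum E_i$. Then $E$ is independent of $\lambda$, and
$$E^2\Big(|\lambda|^2-\frac2{D+1}\Big)=\sum_i(E_i^2-2)-\frac{2(E^2-(D+1)^2)}{D+1}$$
has $L^4$ norm at most $C\sqrt D$. Since $\|E^2\|_4\ge D^2$, we get $\||\lambda|^2-\frac2{D+1}\|_4\le CD^{-3/2}$.

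*Off-diagonal term.* Fix $\lambda$, and let $\mathbb E_0$ refer to independent uniform $u_i$. We have $D!\,|[u]|=|\sum_ld_l|$, where $d_l=(-1)^l\det(u_i:i\ne l)$. Replace each $u_i$ by $\epsilon_iu_i$ with independent random signs. This turns $|\sum d_l|$ into $|\sum\epsilon_ld_l|$, and $\Xi$ into a quadratic form in the signs. Hence $\mathbb E_0(\sum d_l)^2=\sum\mathbb E_0d_l^2$. Cauchy–Schwarz and the Khintchine–Bonami moment inequalities for the signs give
$$\mathbb E_0\Big[\Xi^4\big(\textstyle\sum d_l\big)^2\Big]\le C\,\mathbb E_0\Big[\big(\textstyle\sum_{i\ne j}\lambda_i^2\lambda_j^2t_{ij}^2\big)^2\sum_ld_l^2\Big]\le C|\lambda|^4\sum_l\sum_{i\ne j}\lambda_i^2\lambda_j^2\,\mathbb E_0[t_{ij}^4d_l^2].$$
If $l\in\{i,j\}$, then $t_{ij}$ and $d_l$ are independent. Otherwise $\mathbb E_0[d_l^2\mid u_i,u_j]$ is proportional to $1-t_{ij}^2$, which is negatively correlated with $t_{ij}^4$. In both cases $\mathbb E_0[t_{ij}^4d_l^2]\le3D^{-2}\,\mathbb E_0d_l^2$. Thus $\mathbb E\,\Xi^4\le CD^{-2}\,\mathbb E|\lambda|^8\le CD^{-6}$, as required.

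*Exponential moment.* Since $g_\eta(0)=\sum\lambda_i|v_i|^2$, Jensen and Cauchy–Schwarz give
$$e^{\beta(\rho_D^2-g_\eta(0))}\le1+|\lambda|\Big(\sum_{v\in\eta,\ |v|<\rho_D}e^{2\beta(\rho_D^2-|v|^2)}\Big)^{1/2}.$$
With $U$ uniform on $[0,1]$, the sum has expectation at most $(D+1)\mathbb EU^{-4\beta\rho_D^2/D}$. This is at most $2(D+1)$ for small absolute $\beta$. Since $\mathbb E|\lambda|^2=2/(D+2)$, the right side has expectation at most 3. Finally, $a\le\rho_D^2$. ∎

For a periodic function, expectations refer to a uniform point of a period cube. The *density* of a periodic family of faces is their number per unit volume.

**Lemma 9.** For every $D\ge1$ and each type, there is a periodic function $\gamma$ on $\mathbb R^D$ with mean zero and the following properties.

1. $|x|^2+\gamma(x)$ is convex and piecewise affine, its cells have diameter at most $24\sqrt D$, and $\sup\gamma-\inf\gamma\le144D$.
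2. The faces of dimension $i$ (type Del) or codimension $i$ (type Vor) have density at most $2C^{Di}$.
3. $\|\gamma\|_4\le C\sigma_D$ and $\mathbb Ee^{-\beta\gamma}\le C$.
4. $\sup\gamma\le C\log\log(16D)$ for type Del, and $-\inf\gamma\le C\log(2D)$ for type Vor.

*Proof.* We take $\gamma=g_S-\mathbb Eg_S$ for a suitable periodic set $S$. For $D=1$, use $S=\mathbb Z$. For $D\ge2$, let $S$ be the periodic extension of a Poisson process of intensity 1 on $[0,60D)^D$. Define $R$ by $\kappa_DR^D=C_*D\log(2D)$, with $C_*$ large. Let $\mathcal G$ be the event that:

* every cube of the grid $12\mathbb Z^D$ contains between $1$ and $2\cdot12^D$ points;
* the covering radius of $S$ is at most $R$.

The first condition fails with probability at most $2(5D)^De^{-12^D/3}<1/4$. It implies that the covering radius is at most $12\sqrt D$, so it implies the second if $R\ge12\sqrt D$. If $R<12\sqrt D$, take an $R/(D+1)$-net of the torus with at most $(CD^2)^D$ points. The ball of radius $RD/(D+1)$ about a net point is empty with probability at most $\exp(-C_*D\log(2D)/e)$. A union bound gives $\mathbb P(\mathcal G)\ge1/2$.

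Fix $x$. The restriction of $S$ to the period cube centred at $x$ is Poisson, and we extend it to a Poisson process $\eta$ on $\mathbb R^D$. On $\mathcal G$, the empty ball that determines $g_S(x)$ lies within distance $24\sqrt D$ of $x$. So $g_S(x)=g_\eta(x)$ on $\mathcal G$. By Lemma 8 and Fubini, some realization in $\mathcal G$ satisfies $\|g_S-a\|_4\le C\sigma_D$ and $\mathbb Ee^{-\beta(g_S-a)}\le C$. Fix it. Then $|\mathbb Eg_S-a|\le C\sigma_D$, which gives property 3.

Property 1 follows from the covering radius bound. For property 2, note that $S$ has density at most 2, and each point has at most $C^D$ others within distance $24\sqrt D$. A Delaunay $i$-face is determined by $i+1$ affinely independent vertices. Voronoi faces of codimension $i$ correspond bijectively to Delaunay $i$-faces.

Finally, $|g_S|\le R^2$. Property 4 follows from $R^2\le\rho_D^2+C\log\log(16D)$ and $R^2\le\kappa_D^{-2/D}+C\log(2D)$. ∎

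Now fix $n$ and $k$, and put
$$(b,\sigma)=\Big(k+1,\ \frac{k+1}{\sqrt n}\Big)\ \text{ for type Del},\qquad (b,\sigma)=\big(n-k,\ \sqrt{n-k}\big)\ \text{ for type Vor}.$$
Split $\mathbb R^n$ into $b$ coordinate blocks of dimensions $D_l\in[n/(2b),2n/b]$. Define $g(x)=\sum_l\gamma_l(x_l)$, with $\gamma_l$ from Lemma 9.

**Proposition 10.** The function $g$ is periodic with mean zero, and $\sup g-\inf g\le144n$. The function $|x|^2+g(x)$ is convex and piecewise affine. Its cells have diameter at most $24\sqrt n$, and its $(k+1)$-faces have density at most $C^n$. Moreover,
$$\mathbb E|g|\le C\sigma,\qquad \mathbb Ee^{-\lambda g}\le e^{C\lambda^2\sigma^2}\quad(0\le\lambda\le\beta/2).\tag{8}$$
For at least one of the two types, $\sigma\le2A_{n,k}$.

*Proof.* Faces are products of faces of the blocks. For a $(k+1)$-face of type Del, the block dimensions $i_l$ sum to $b$. For type Vor, the block codimensions $i_l$ sum to $b-1$. There are at most $4^n$ such sequences $(i_l)$. Each contributes density at most $2^bC^{\sum D_li_l}\le2^nC^{2n}$.

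The summands of $g$ are independent and centred, and $\sum\sigma_{D_l}^2\le2\sigma^2$. This bounds $\mathbb E|g|$. By Taylor's formula, Cauchy–Schwarz and property 3,
$$\mathbb Ee^{-\lambda\gamma_l}\le1+\tfrac12\lambda^2\,\mathbb E\big[\gamma_l^2\max\{1,e^{-\lambda\gamma_l}\}\big]\le1+C\lambda^2\sigma_{D_l}^2.$$
Multiplying over $l$ gives (8). For the last claim, use type Del if $k\le n/2$ and type Vor otherwise. The other claims follow from property 1. ∎

## 6. Upper bounds for the ball

Let $\xi$ be uniform in a period box of $g$. For $0<r\le1/4$, put $t=r/(24\sqrt n)$ and
$$f(x)=|x|^2+t^2g(x/t-\xi),\qquad P=\{f\le1\}.$$
The function $f$ is convex and piecewise affine, its cells have diameter at most $r$, and $|f(x)-|x|^2|\le r^2/4$. So $P$ is an $n$-polytope.

**Faces.** Almost surely $f\ne1$ at every vertex of the cell complex. The $k$-faces of $P$ are then exactly the nonempty intersections of $\{f=1\}$ with $(k+1)$-faces of the complex. The centroid of such a $(k+1)$-face is within $2r$ of the unit sphere. Since $\kappa_n\le(C/\sqrt n)^n$,
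$$\mathbb Ef_k(P)\le C^nt^{-n}\kappa_n\big((1+2r)^n-(1-2r)^n\big)\le(C_3/r)^d.\tag{9}$$

**Error.** For each $x$, the variable $g(x/t-\xi)$ has the law of $g$. By Fubini,
$$\frac{\mathbb E|P\triangle B|}{|B|}=\mathbb E\big|(1-t^2g)_+^{n/2}-1\big|.\tag{10}$$
Put $\lambda=nt^2/2\asymp r^2$. The expression inside the absolute value lies between $-\lambda g$ and $e^{-\lambda g}-1$. If $\lambda\le\beta/2$ and $\lambda\sigma\le1$, then (8) bounds (10) by
$$\lambda\,\mathbb E|g|+\mathbb E(e^{-\lambda g}-1+\lambda g)\le C\lambda\sigma.$$

**Theorem 1 for $N\ge C_0^d$.** Choose the type with $\sigma\le2A_{n,k}$, and take $r=3C_3N^{-1/d}$. For large $C_0$, we have $r\le1/4$ and $\lambda\le\beta/2$. If $\lambda\sigma\le1$, Markov's inequality gives a shift $\xi$ with
$$f_k(P)\le N,\qquad |P\triangle B|\le CA_{n,k}N^{-2/d}|B|.$$
If $\lambda\sigma>1$, then $A_{n,k}N^{-2/d}\ge c$. In that case the trivial bound $\varepsilon_{n,k}\le1$, given by a simplex inside $B$, suffices.

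**Theorem 1 for $N<C_0^d$.** If $k>n/2$ or $n<n_0$, then $A_{n,k}\ge c$ and the trivial bound suffices. Otherwise, apply [GHK, Theorem 1] with $\varepsilon=C(k+1)\sqrt n/\log N$. If this number is at least 1, use the trivial bound instead. We get a polytope with at most $N^{1/(k+1)}$ vertices, and hence at most $N$ faces of dimension $k$. In this range $N^{2/d}-1\le C(\log N)/n$, so $\varepsilon\le CA_{n,k}/(N^{2/d}-1)$.

**Total number of faces.** Use $n$ one-dimensional blocks with $S=\mathbb Z$. All faces together have density $2^n$, and (8) holds with $\sigma=\sqrt n$. The same argument applies for $N\ge C_0^d$, and the trivial bound suffices for smaller $N$. This completes the proof of Theorem 1. ∎

**Theorem 3.** For type Vor, replace $g$ by $g-\inf g$. Then $P\subset B$, and property 4 gives $\mathbb E|g|\le Cb\log(en/b)$. For type Del, replace $g$ by $g-\sup g$. Then $P\supset B$ and $\mathbb E|g|\le Cb\log\log(16n/b)$. Formulas (9) and (10) still hold.

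For $N\ge(C_0n)^{d/2}$, the choice $r=3C_3N^{-1/d}$ gives $r\le1/4$ and $|t^2g|\le1/n$. So (10) is at most $Cr^2\,\mathbb E|g|$, and Markov's inequality finishes the proof. ∎

## 7. Smooth convex bodies

We now prove Theorem 2. Write $A=A_{n,k}$, assume $0\in\operatorname{int}K$, and put $\Phi=\|\cdot\|_K^2$. This function is strongly convex, and it is $C^2$ away from $0$. Let $q_x(v)=\frac12\langle\nabla^2\Phi(x)v,v\rangle$.

At $x\in\partial K$, let $\nu$ be the outer unit normal and $h=\langle x,\nu\rangle$. Then $\nabla\Phi=2\nu/h$. On the tangent space, $hq_x$ is the second fundamental form, which has determinant $H$. Extend $h$, $\nu$ and $H$ to be constant on rays. In this section, $O(\cdot)$ and $o(\cdot)$ may depend on $K$ and $n$.

### Lower bound

Consider polytopes $P=P_N$ with $f_k(P)\le N$ and $|P\triangle K|\to0$. Then $P\to K$ in the Hausdorff metric. The facet diameters tend to zero, and the facet normals approach $\nu$ uniformly. Integrating over cones gives
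$$|P\triangle K|=(\tfrac12+o(1))\int_{\partial P}h\,|\Phi-1|.$$

Let $X$ be uniform on a facet $F$. Let $Q$ be the second-order Taylor polynomial of $\Phi$ at a point of $F$, with quadratic part $q$. Apply the free case of Proposition 7 in the Euclidean structure $q$, with origin at the minimizer of $Q$. It gives
$$\mathbb E\,q(X-z_G)\le\frac{Cn}A\,\mathbb E|Q(X)-1|,$$
where $z_G$ minimizes $Q$ on $G$.

On $F$ we have $|\Phi-Q|=o((\operatorname{diam}F)^2)$. Also,
$$(\operatorname{diam}F)^2=O\big(\sup_F|Q-1|\big)=O\big(\mathbb E|Q(X)-1|\big).$$
The first estimate follows by taking a second difference along a diameter. The second is equivalence of norms on quadratic polynomials, after putting $F$ in John position.

Let $y_G$ minimize $\Phi$ on $G$. This point does not depend on $F$. By (1),
$$q(y_G-z_G)\le Q(y_G)-Q(z_G)\le2\sup_F|\Phi-Q|.$$
We may therefore replace $Q$ by $\Phi$ and $z_G$ by $y_G$. Summing over the facets gives, for large $N$,
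$$I:=\int_{\partial P}\min_G\,h(x)q_x(x-y_G)\,dx\le\frac{Cn}A\,|P\triangle K|,\tag{11}$$
where $G$ ranges over the $k$-faces of $P$.

Put $\lambda=(\operatorname{as}(K)/(2N\kappa_d))^{2/d}$ and $u=\lambda H^{1/(n+1)}$. Let
$$E_G=\{x\in\partial P:h(x)q_x(x-y_G)<u(x)\}.$$
Near $y_G$, the surface $\partial P$ is a graph of slope $o(1)$ over $\nu(y_G)^\perp$. So $E_G$ has area at most $(1+o(1))\kappa_du(y_G)^{d/2}H(y_G)^{-1/2}$, and $\int_{E_G}u\le(1+o(1))\kappa_d\lambda^{1+d/2}$. Consequently,
$$I\ge\int_{\partial P}u-\sum_G\int_{E_G}u\ge(\tfrac12-o(1))\,\lambda\operatorname{as}(K).$$
Since $\kappa_d^{-2/d}\ge cn$, this and (11) prove the lower bound.

### Upper bound

Take $g$ from Proposition 10 with $\mathbb E|g|\le CA$. Fix a large $L$ and let $t\to0$. The $O(\cdot)$ constants below do not depend on $L$.

Take a uniformly shifted grid of cubes of side $Lt$, and keep the cubes $U$ that meet the shell $\{\frac12\le\Phi\le2\}$. At the centre $x_U$ of each, let $Q_U$ be the second-order Taylor polynomial of $\Phi$. Choose a linear map $T_U$ with $|T_Uv|^2=q_{x_U}(v)$, and set $s_U^2=t^2H(x_U)^{1/(n+1)}/h(x_U)$. With independent uniform shifts $\xi_U$, define
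$$f_U(x)=Q_U(x)+s_U^2\,g(T_Ux/s_U-\xi_U).$$
This function is convex and piecewise affine, with cells of diameter $O(t)$. Retain its affine pieces whose cells meet $U$. Let $f$ be the maximum of all retained pieces over all cubes, and let $P=\{f\le1\}$.

**Locality.** On $U$ we have $Q_U=\Phi+o(t^2)$ and $\nabla Q_U=\nabla\Phi+o(t)$. Suppose a piece $\ell$ agrees with $f_U$ at $p\in U$. Then $\ell(p)=Q_U(p)+O(t^2)$, and $\ell\le Q_U+O(t^2)$ everywhere. This forces $\nabla\ell=\nabla\Phi(p)+O(t)$. By strong convexity, there is $c_K>0$ with
$$\ell(x)\le\Phi(x)+O(t^2)-c_K|x-p|^2\qquad\text{for all }x.$$
On the other hand, $f\ge f_U\ge\Phi-O(t^2)$ on $U$.

It follows that $P$ is a polytope whose boundary is within $O(t^2)$ of $\partial K$. It also follows that only pieces with $|x-p|=O(t)$ can be active at a point $x$ of the shell. In particular, $f=f_U$ at points of the shell in $U$, except within $O(t)$ of $\partial U$. Only $O(1)$ pieces are active in any ball of radius $t$ near $\partial K$.

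**The seams.** Consider the points within $O(t)$ of both $\partial K$ and a grid hyperplane. On average over the grid shift, they can be covered by $O(t^{-d}/L)$ balls of radius $t$. Each ball meets $O(1)$ faces of $P$ and contains $O(t^{d+2})$ of the volume of $P\triangle K$. So the seams contribute $O(t^{-d}/L)$ faces and $O(t^2/L)$ error in expectation.

**Away from the seams.** A point $x\in U\cap(P\triangle K)$ satisfies
$$|\Phi(x)-1|\le s_U^2\,|g(T_Ux/s_U-\xi_U)|+o(t^2).$$
Since $|\nabla\Phi|=2/h$ on $\partial K$, the expected volume of all these points is at most $t^2\operatorname{as}(K)\,\mathbb E|g|+o(t^2)$.

As in Section 6, each remaining $k$-face of $P$ comes from its own $(k+1)$-face of some $f_U$. Pass to the coordinates $T_Ux/s_U$. The centroid of that $(k+1)$-face lies in the normal tube of radius $25\sqrt n$ over the image of $\partial K\cap U$. This image has curvature $O(t)$ and area
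$$(1+o(1))\int_{\partial K\cap U}s_U^{-d}(H/h^d)^{1/2}=(1+o(1))\,t^{-d}\int_{\partial K\cap U}H^{1/(n+1)}.$$
By Proposition 10, the expected number of such faces is at most $C^nt^{-d}\operatorname{as}(K)$.

Choose $L$ large enough to absorb the seams. Then, for all small $t$,
$$\mathbb Ef_k(P)\le C^nt^{-d}\operatorname{as}(K),\qquad \mathbb E|P\triangle K|\le CAt^2\operatorname{as}(K).$$
Take $t=C_4(\operatorname{as}(K)/N)^{1/d}$ with $C_4$ large, and apply Markov's inequality. This proves Theorem 2. ∎
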